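# A short proof of well-posedness for the ergodic mean field game with state constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sardarli's existence and uniqueness theorem for the ergodic mean field game whose value function blows up at the boundary. The proof uses only textbook linear elliptic theory and Schaefer's fixed point theorem. It needs no boundary asymptotics of the gradient, no solvability theory for Fokker–Planck equations with singular drift, and no prior result on explosive solutions. Local and nonlocal couplings are treated together.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded domain (open and connected) with $C^2$ boundary. Let $1<q\le2$, $q'=q/(q-1)$, $H(p)=|p|^q$ and $H'(p)=q|p|^{q-2}p$, with $H'(0)=0$. We study

$$
\begin{cases}
-\Delta u+H(Du)+\rho=F(m)&\text{in }\Omega,\\
\Delta m+\operatorname{div}\big(mH'(Du)\big)=0&\text{in }\Omega,\\
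u\to+\infty\ \text{ at }\partial\Omega,\qquad m\ge0,\qquad \int_\Omega m=1.
\end{cases}\tag{1}
$$

A *solution* is a triple $(u,\rho,m)$ with $\rho\in\mathbb R$, $u\in W^{2,r}_{\rm loc}(\Omega)$ and $m\in W^{1,r}_{\rm loc}(\Omega)$ for all $1<r<\infty$. The first equation holds almost everywhere and the second in distributions. Section 5 explains why fixing one $r$, or using viscosity solutions, changes nothing.

Sardarli [15] considers the following hypotheses.

- **(F1)** $F:L^1(\Omega)\to L^\infty(\Omega)$ is continuous and maps bounded sets to bounded sets.
- **(F2)** $F(m)(x)=f(m(x))$, with $f$ bounded and continuous.
- **(F3)** $\int_\Omega(F(m_1)-F(m_2))(m_1-m_2)\ge0$, with equality only if $m_1=m_2$ a.e.

**Theorem.** *Assume (F1) or (F2). Then (1) has a solution. If (F3) also holds, the solution is unique up to adding a constant to $u$.*

In place of (F1) or (F2) we use only the following weaker condition.

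- **(F)** On $\{m\in L^1(\Omega):m\ge0,\ \int m\le1\}$, the map $F$ is continuous from $L^1$ to $L^1$ and satisfies $\|F(m)\|_\infty\le K$.

Clearly (F1) implies (F). So does (F2), by dominated convergence.

### Previous proofs

Lasry and Lions [9] solved the first equation of (1), with the blow-up condition, for a given right-hand side. Sardarli's proof of the Theorem starts from their theory. It also uses the Porretta–Véron boundary asymptotics of $Du$ [14], which it reproves in a uniform form, and results on Fokker–Planck equations with singular drift [2, 7]. Cases (F1) and (F2) have separate fixed point arguments.

Porretta and Ricciardi [13] treat couplings that are bounded in $W^{1,\infty}(\Omega)$. They use boundary expansions of $Du$ and $D^2u$ and an analysis of the singular linearized equation. For such couplings they prove more than the Theorem, including $m\asymp\operatorname{dist}(\cdot,\partial\Omega)^{q'}$ and uniqueness under non-strict monotonicity. Graber and Rosengartner [6] extend this approach to mean field games of controls. We do not reprove these further results.

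All these proofs first determine how the drift $H'(Du)$ behaves at $\partial\Omega$, and then deduce the behaviour of $m$.

### What is new

We show that no information on the drift at the boundary is needed. It is replaced by the convexity identity (2) below.

- **Existence.** We solve the whole system on a torus, with a large constant cost outside $\Omega$. A single inequality, (6), gives both the blow-up of $u$ and the tightness of $m$. We never solve either singular equation separately, so we need no uniqueness or stability theory for them.
- **Uniqueness.** We test the equation for $m_1$ with a concave truncation of $u_1-\theta u_2$, where $\theta<1$. The truncation error has a favourable sign. No boundary terms have to be estimated, and no decay of $m$ is used.

The argument is the same for $q<2$ and $q=2$. It does not assume the Lasry–Lions theorem on the explosive ergodic problem. For bounded data, that theorem is the special case in which $F$ does not depend on $m$.

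Several devices are borrowed. The barriers and the factor $\theta$ come from [9], and the monotonicity argument from [10]. Using a solution minus a subsolution as a Lyapunov function is familiar from ergodic control in $\mathbb R^n$; see [8] and the related [1]. Concave truncation is used in [2, 15], and penalization of state constraints is classical [4]. Lemmas 1–3 are known in substance [9, 10]. We prove them in full, using for Lemma 1 a rescaling in the spirit of [12].

## 2. Tools

### Linear facts

Call a function *regular* if it lies in $W^{2,r}_{\rm loc}$ for all finite $r$. Regular functions are $C^1$. We use the following standard facts from [5], in which $b$ is a locally bounded vector field and $1<r<\infty$.

**(L1)** If $\Delta v\in L^r_{\rm loc}$, then $v\in W^{2,r}_{\rm loc}$, with the interior Calderón–Zygmund estimate. In particular, local uniform bounds on $v_k$ and $\Delta v_k$ give a subsequence converging in $C^1_{\rm loc}$ to a regular function.

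**(L2)** Suppose $v\in W^{2,n}_{\rm loc}$ satisfies $-\Delta v+b\cdot Dv\ge0$ a.e. in a connected open set. If $v$ attains its minimum there, it is constant [5, Theorem 9.6].

**(L3)** If $\Delta m+\operatorname{div}(mb)=0$ and $m\in L^r_{\rm loc}$ for one $r>1$, then $m\in W^{1,r}_{\rm loc}$ for all $r$. If moreover $m\ge0$, then
$$\|m\|_{W^{1,r}(B_R)}\le C\big(n,r,R,\|b\|_{L^\infty(B_{2R})}\big)\,\|m\|_{L^1(B_{2R})},$$
and on a connected open set either $m>0$ or $m\equiv0$. This is the Calderón–Zygmund estimate combined with Harnack's inequality [5, Theorem 8.20].

### The convexity identity

Write
$$N[u]=-\Delta u+H(Du),\qquad L_u=-\Delta+H'(Du)\cdot D,$$
$$E(p,\xi)=H(\xi)-H(p)-H'(p)\cdot(\xi-p).$$
By strict convexity, $E(p,\xi)\ge0$, with equality only if $p=\xi$. Expanding the definitions gives, for regular $u$ and $w$,

$$L_u(u-w)=N[u]-N[w]+E(Du,Dw).\tag{2}$$

Together with (L2), this yields a comparison principle.

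**(C)** *If $N[u]>N[w]$ a.e. in an open set, then $u-w$ has no local minimum in that set.*

Indeed, $u-w$ would be constant near such a point, whereas $L_u(u-w)>0$.

### Barriers

Fix $d\in C^2(\overline\Omega)$ that is positive in $\Omega$ and equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. Choose $s_0>0$ such that $|Dd|=1$ on $\{d<2s_0\}$. Let
$$\Phi(t)=\int_t^1\big((q-1)\tau\big)^{-1/(q-1)}\,d\tau\qquad(t>0).$$
Then $\Phi''=|\Phi'|^q=((q-1)t)^{-q'}$, and $\Phi(0^+)=+\infty$ because $q\le2$.

Let $\theta>0$ and $|s|<s_0$. Wherever $0<d+s<s_0$,
$$N[\theta\Phi(d+s)]=\theta\,\Phi''(d+s)\,\big(\theta^{q-1}-1+(q-1)(d+s)\Delta d\big).$$
The last factor tends uniformly to $\theta^{q-1}-1$ as $d+s\to0$. Where $d+s$ stays away from zero, $N[\theta\Phi(d+s)]$ is bounded. Hence there are $c_\theta,C_\theta>0$, independent of $s$, such that on $\{x\in\Omega:d+s>0\}$

$$
\begin{aligned}
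N[\theta\Phi(d+s)]&\le C_\theta-c_\theta(d+s)^{-q'}&&\text{if }\theta<1,\\
N[\theta\Phi(d+s)]&\ge c_\theta(d+s)^{-q'}-C_\theta&&\text{if }\theta>1.
\end{aligned}\tag{3}
$$

### An interior gradient bound

**Lemma 1.** *If $u$ is regular near $\overline B_R(0)$ and $|N[u]|\le A$, then $|Du(0)|\le C(n,q,R,A)$.*

*Proof.* Suppose instead that there are such functions $u_k$ with $|Du_k(0)|\to\infty$. Let $x_k$ maximize $(R-|x|)|Du_k(x)|^{q-1}$ over $\overline B_R$, and let $M_k$ be the maximum. Put $a_k=|Du_k(x_k)|$ and $\ell_k=a_k^{1-q}$. Then $M_k\to\infty$, $a_k\to\infty$ and $R-|x_k|=M_k\ell_k$. The functions
$$v_k(y)=\frac{u_k(x_k+\ell_ky)-u_k(x_k)}{a_k\ell_k},\qquad |y|<M_k,$$
satisfy
$$v_k(0)=0,\quad |Dv_k(0)|=1,\quad |Dv_k(y)|^{q-1}\le\frac{M_k}{M_k-|y|},\quad |N[v_k]|\le Aa_k^{-q}.$$
By (L1), a subsequence converges in $C^1_{\rm loc}(\mathbb R^n)$ to a regular $v$ with
$$\Delta v=H(Dv),\qquad |Dv|\le1=|Dv(0)|.$$

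Let $e=Dv(0)$ and $z=e\cdot Dv$. Differentiating the equation gives $\Delta z=H'(Dv)\cdot Dz$, so $z$ is regular by (L1). Since $z\le1=z(0)$, (L2) gives $z\equiv1$. Thus $Dv\equiv e$, and $0=\Delta v=H(e)=1$, a contradiction. ∎

## 3. Existence

### The periodic system

**Lemma 2.** *Let $\mathbb T$ be a flat torus. Let $G$ map probability densities on $\mathbb T$ to functions with $\|G(m)\|_\infty\le A$, continuously from $L^1$ to $L^1$. Then there are a regular $u$, a number $\rho$ and a continuous probability density $m$ such that*
$$N[u]+\rho=G(m),\qquad \Delta m+\operatorname{div}(mH'(Du))=0\qquad\text{on }\mathbb T.$$

*Proof.* Fix $r>\max(n,2)$. For a continuous vector field $b$, the operator
$$-\Delta+b\cdot D:W^{2,r}(\mathbb T)\to L^r(\mathbb T)$$
is a compact perturbation of the isomorphism $1-\Delta$. By (L2), its kernel consists of the constants and its range contains no positive function. By the Fredholm alternative, the solutions of $\Delta m+\operatorname{div}(mb)=0$ in $L^{r/(r-1)}$ are the multiples of one function $m_b$, and the range is $\{h:\int hm_b=0\}$.

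If $m_b$ changed sign, some positive $h$ would satisfy $\int hm_b=0$. So we may normalize $m_b$ to be a probability density. By (L3) and uniqueness, $b\mapsto m_b$ is continuous for uniform convergence.

For $v\in C^1(\mathbb T)$, put $g_v=G(m_{H'(Dv)})$, and let $\rho_v$ be the mean of $g_v-H(Dv)$. Let $Sv$ be the mean-zero solution of
$$-\Delta(Sv)=g_v-H(Dv)-\rho_v.$$
The map $S:C^1\to W^{2,r}$ is continuous and bounded on bounded sets, so it is compact as a map into $C^1$. A fixed point of $S$ proves the lemma. By Schaefer's theorem [5, Theorem 11.3], it suffices to bound in $C^1$ all solutions of $u=\sigma Su$ with $0<\sigma\le1$.

For such a $u$, the regular function $U=\sigma^{1/(q-1)}u$ satisfies $N[U]=\sigma^{q'}(g_u-\rho_u)$. Since $U$ has a minimum and a maximum, comparing it with $0$ in (C) gives $|\rho_u|\le A$. By the definition of $\rho_u$, the mean of $|Du|^q$ is therefore at most $2A$.

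Lemma 1 gives $\sigma|Du|^{q-1}=|DU|^{q-1}\le C$, so $|\Delta u|\le C(1+|Du|)$. Hence
$$\|Du\|_\infty\le C\|\Delta u\|_r\le C(1+\|Du\|_r)\le C\big(1+\|Du\|_\infty^{1-q/r}\big).$$
Since $u$ has mean zero, this bounds $u$ in $C^1$. ∎

### Penalization

Place $\overline\Omega$ in the interior of a cube and identify opposite faces to obtain a torus $\mathbb T$. Extend $d$ by zero outside $\Omega$. Write $c=c_{1/2}$ for the constant in (3). Below, constants denoted by $C$ or $C_*$ do not depend on $s$.

For $0<s<s_0$, choose any $w_s\in C^2(\mathbb T)$ that equals $\frac12\Phi(d+s)$ in $\Omega$. This is possible because the signed distance is $C^2$ near $\partial\Omega$. Then choose a constant $P_s\ge0$ with $P_s\ge\max_{\mathbb T}N[w_s]+cs^{-q'}$, and set
$$G_s(m)=\begin{cases}F(m|_\Omega)&\text{in }\Omega,\\ P_s&\text{in }\mathbb T\setminus\Omega.\end{cases}$$
By (3) inside $\Omega$, and by the choice of $P_s$ outside,

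$$G_s(m)-N[w_s]\ge c(d+s)^{-q'}-C\qquad\text{on }\mathbb T.\tag{4}$$

By (F), Lemma 2 applies to $G_s$ and gives a triple $(u_s,\rho_s,m_s)$. Normalize $u_s(x_0)=0$ at a fixed point $x_0\in\Omega$.

**Step 1: interior bounds.** The function $u_s$ has a minimum on $\mathbb T$, and $N[u_s]\ge-K-\rho_s$. So (C) gives $\rho_s\ge-K$.

The function $2\Phi(d)-u_s$ has a minimum in $\Omega$. In $\Omega$ we have $N[2\Phi(d)]\ge-C_2$ and $N[u_s]\le K-\rho_s$. So (C) gives $\rho_s\le K+C_2$. Thus

$$|\rho_s|\le C,\qquad |N[u_s]|\le C\quad\text{in }\Omega.\tag{5}$$

By Lemma 1, $Du_s$ is locally bounded in $\Omega$, uniformly in $s$. The same then holds for $\Delta u_s$, and for $u_s$ because $\Omega$ is connected. By (L1) and (L3), along a sequence $s\to0$,
$$\rho_s\to\rho,\qquad u_s\to u\ \text{ in }C^1_{\rm loc}(\Omega),\qquad m_s\to m\ \text{ locally uniformly in }\Omega.$$
Here $u$ is regular, and $0\le m\in W^{1,r}_{\rm loc}(\Omega)$ for all $r$.

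**Step 2: the boundary.** Combining (2), (4) and (5) gives the key inequality

$$L_{u_s}(u_s-w_s)\ \ge\ N[u_s]-N[w_s]\ \ge\ c(d+s)^{-q'}-C_*\qquad\text{on }\mathbb T.\tag{6}$$

We first use (6) pointwise. Fix $\eta>0$ with $c(2\eta)^{-q'}>C_*$. For $s<\eta$, (C) shows that $u_s-w_s$ attains its minimum over $\mathbb T$ in the compact set $\{d\ge\eta\}\subset\Omega$. On that set, $u_s$ and $w_s$ are bounded uniformly in $s$. Hence $u_s\ge w_s-C$, and in the limit
$$u\ge\tfrac12\Phi(d)-C.$$
So $u\to+\infty$ at $\partial\Omega$.

We next integrate (6) against $m_s$. The integral of the left side vanishes, by the equation for $m_s$. Therefore $\int_{\mathbb T}(d+s)^{-q'}m_s\le C$, and for every $\delta>0$
$$\int_{\{x\in\mathbb T:\ d<\delta\}}m_s\le C(\delta+s)^{q'}.$$
The set of integration includes $\mathbb T\setminus\Omega$, and on its complement $m_s\to m$ uniformly. Letting $s\to0$ and then $\delta\to0$, we obtain $\int_\Omega m=1$ and $m_s\to m$ in $L^1(\Omega)$.

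**Step 3: the limit.** By (F), $F(m_s|_\Omega)\to F(m)$ in $L^1(\Omega)$. Both equations now pass to the limit in distributions in $\Omega$. The first holds a.e. because $u$ is regular. Thus $(u,\rho,m)$ solves (1). ∎

## 4. Uniqueness

**Lemma 3.** *If $u$ is regular in $\Omega$, $|N[u]|\le A$, and $u\to+\infty$ at $\partial\Omega$, then $u/\Phi(d)\to1$ at $\partial\Omega$.*

*Proof.* Fix $0<\alpha<1<\beta$. For small $s>0$, consider
$$u-\alpha\Phi(d+s)\ \text{ on }\Omega,\qquad \beta\Phi(d-s)-u\ \text{ on }\{d>s\}.$$
Each function tends to $+\infty$ at the boundary of its domain, so it attains its minimum. By (3) and (C), there is $\eta\in(0,s_0)$ such that, for all $s<\eta/2$, neither has a local minimum where $d<\eta$. On $\{d\ge\eta\}$ both are bounded uniformly in $s$. Hence both are bounded below on their domains, uniformly in $s$. Letting $s\to0$ gives
$$\alpha\Phi(d)-C\le u\le\beta\Phi(d)+C.$$
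Since $\alpha<1<\beta$ are arbitrary, the lemma follows. ∎

Now let $(u_i,\rho_i,m_i)$, $i=1,2$, be two solutions. Put $g_i=N[u_i]=F(m_i)-\rho_i$, which is bounded. Fix $\theta\in(0,1)$ and let
$$V=u_1-\theta u_2.$$
By Lemma 3, $V\to+\infty$ at $\partial\Omega$. Since $\theta^q\le\theta$, we have $N[\theta u_2]\le\theta g_2$. So (2) gives
$$L_{u_1}V\ge h_\theta:=g_1-\theta g_2+E(Du_1,\theta Du_2).$$
Note that $h_\theta$ is bounded below, uniformly in $\theta$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The function
$$\varphi_k(x)=-\int_{V(x)}^\infty\chi(t-k)\,dt$$
is regular and has compact support in $\Omega$. By mollification, it is an admissible test function in the equation for $m_1$. Moreover,
$$L_{u_1}\varphi_k=\chi(V-k)L_{u_1}V-\chi'(V-k)|DV|^2\ge\chi(V-k)\,h_\theta.$$
Therefore
$$\int_\Omega\chi(V-k)\,h_\theta\,m_1\le\int_\Omega(L_{u_1}\varphi_k)\,m_1=0.$$
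Let $k\to\infty$ and then $\theta\uparrow1$. Fatou's lemma gives
$$\int_\Omega\big(g_1-g_2+E(Du_1,Du_2)\big)m_1\le0.$$

Add the same inequality with the indices exchanged. The constants $\rho_i$ cancel because $\int m_1=\int m_2$, and we obtain
$$\int_\Omega\big(F(m_1)-F(m_2)\big)(m_1-m_2)+\int_\Omega E(Du_1,Du_2)\,m_1+\int_\Omega E(Du_2,Du_1)\,m_2\le0.$$
Under (F3), all three terms are nonnegative, so all three vanish. The first gives $m_1=m_2$. Since $m_1>0$ by (L3), the second gives $Du_1=Du_2$. Hence $u_1-u_2$ is constant, and the first equation of (1) gives $\rho_1=\rho_2$. This completes the proof of the Theorem. ∎

## 5. Remarks on the formulation

**A single exponent.** Suppose that $u$ is continuous and that (1) holds with $u\in W^{2,r}_{\rm loc}$ and $m\in W^{1,r}_{\rm loc}$ for just one $r>1$. The Gagliardo–Nirenberg inequality gives $Du\in L^{2r}_{\rm loc}$. If $q<2$, (L1) improves $r$ to $2r/q$, and we iterate. If $q=2$, then $\Delta e^{-u}=(F(m)-\rho)e^{-u}$ is locally bounded. In both cases $u$ is regular, and (L3) applies to $m$. So uniqueness holds for each fixed $r>1$.

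**Viscosity solutions.** In [15], $u$ is a viscosity solution belonging to $W^{2,r}_{\rm loc}$. For a continuous right-hand side, viscosity solutions are twice differentiable a.e. [16] and so solve the equation a.e. Conversely, regular a.e. solutions are viscosity solutions [11]. For a merely measurable right-hand side, the a.e. formulation is the one used in [9]. For regular functions it agrees with the $L^r$-viscosity formulation [3].

**Connectedness.** This is implicit in the word "domain" in [15], and it is necessary. If $q=2$ and $F=0$, then $e^{-u}$ is a positive Dirichlet eigenfunction with eigenvalue $\rho$ on every component of $\Omega$. This is impossible for two separated intervals of different lengths.

## References

1. A. Arapostathis, A. Biswas, L. Caffarelli, *On uniqueness of solutions to viscous HJB equations with a subquadratic nonlinearity in the gradient*, arXiv:1906.11733 (2019).
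2. V. Bogachev, M. Röckner, *A generalization of Khasminskii's theorem on the existence of invariant measures for locally integrable drifts*, Teor. Veroyatnost. i Primenen. 45 (2000), 417–436.
3. L. Caffarelli, M. Crandall, M. Kocan, A. Święch, *On viscosity solutions of fully nonlinear equations with measurable ingredients*, Comm. Pure Appl. Math. 49 (1996), 365–397.
4. I. Capuzzo-Dolcetta, P.-L. Lions, *Hamilton–Jacobi equations with state constraints*, Trans. Amer. Math. Soc. 318 (1990), 643–683.
5. D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
6. J. Graber, K. Rosengartner, *Ergodic mean field games of controls with state constraints*, arXiv:2604.07550 (2026).
7. W. Huang, M. Ji, Z. Liu, Y. Yi, *Steady states of Fokker–Planck equations: I. Existence*, J. Dynam. Differential Equations 27 (2015), 721–742.
8. N. Ichihara, *Recurrence and transience of optimal feedback processes associated with Bellman equations of ergodic type*, SIAM J. Control Optim. 49 (2011), 1938–1960.
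9. J.-M. Lasry, P.-L. Lions, *Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints*, Math. Ann. 283 (1989), 583–630.
10. J.-M. Lasry, P.-L. Lions, *Mean field games*, Jpn. J. Math. 2 (2007), 229–260.
11. P.-L. Lions, *A remark on Bony maximum principle*, Proc. Amer. Math. Soc. 88 (1983), 503–508.
12. P. Poláčik, P. Quittner, P. Souplet, *Singularity and decay estimates in superlinear problems via Liouville-type theorems, I*, Duke Math. J. 139 (2007), 555–579.
13. A. Porretta, M. Ricciardi, *Ergodic problems for second-order mean field games with state constraints*, Commun. Pure Appl. Anal. 23 (2024), 620–644; arXiv:2310.02652.
14. A. Porretta, L. Véron, *Asymptotic behaviour for the gradient of large solutions to some nonlinear elliptic equations*, Adv. Nonlinear Stud. 6 (2006), 351–378.
15. M. Sardarli, *The ergodic Mean Field Game system for a type of state constraint condition*, arXiv:2101.10564 (2021).
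16. N. Trudinger, *On the twice differentiability of viscosity solutions of nonlinear elliptic equations*, Bull. Austral. Math. Soc. 39 (1989), 443–447.
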